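\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\CPM}{\mathbf{CPM}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Kan}{\mathrm{Kan}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm L}}
\newcommand{\Mod}{\mathrm{Mod}_{\mathcal V}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sW}{\mathsf W}
\newcommand{\II}{\mathbf I}
\newcommand{\JJ}{\mathbf J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\bp}{\mathbin{\square}}
\newcommand{\yo}{\mathbf y}
\DeclareMathOperator{\Map}{Map}
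\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}

\title{A model 2-category of all combinatorial premodel categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hovey asked for a model 2-category of model categories. Barton constructed one whose objects are the combinatorial premodel categories enriched in a tractable symmetric monoidal model category $V$. We remove the enrichment. The 2-category $\CPM$ of all combinatorial premodel categories has a model 2-category structure in which every object is fibrant and the weak equivalences between model categories are the Quillen equivalences. The same holds for modules over any combinatorial monoidal premodel category.

We also determine the resulting homotopy theories. The model 2-category $\CPM$ presents the $\infty$-category $\PrL$ of presentable $\infty$-categories. For any combinatorial monoidal model category $V$, the model 2-category $V\CPM$ presents the $\infty$-category of $V_\infty$-modules in $\PrL$.
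\end{abstract}

\section{Introduction}

\subsection{The homotopy theory of model categories}

A model category is a presentation of an $\infty$-category, and a Quillen equivalence is a change of presentation. By work of Dugger \cite{Du} and Lurie \cite{HTT}, the $\infty$-categories presented by combinatorial model categories are exactly the presentable ones. Pavlov \cite{Pa} proved that inverting the Quillen equivalences between combinatorial model categories yields $\PrL$, and Arakawa \cite{Ar} proved the symmetric monoidal analogue. These results describe a localization. Hovey \cite[Problem~8.1]{Ho} asked for a model structure with the Quillen equivalences as its weak equivalences.

Barton \cite{Ba} showed that model categories lack the limits needed for this. He embedded the combinatorial ones in the complete and cocomplete 2-category $\CPM$ of combinatorial \emph{premodel categories}, which have two nested weak factorization systems but no two-out-of-three axiom. His main theorem \cite[Theorem~1.3.4]{Ba} gives a model 2-category structure on the 2-category $V\CPM$ of $V$-modules in $\CPM$, provided that $V$ is a tractable symmetric monoidal model category. The theorem does not apply to $\CPM$ itself, which is the case $V=\Set$.

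For unenriched premodel categories, Henry has announced \emph{right semi}-model structures, which become Quillen model structures in the simplicially enriched setting; see \cite[\S\S1, 3]{He1} and \cite{He2}. To our knowledge, the following question has remained open.

\begin{question}
Is $\CPM$ a model 2-category in such a way that the weak equivalences between model categories are the Quillen equivalences? If so, does it present $\PrL$?
\end{question}

\subsection{Resolutions and the main results}

A general premodel category $M$ has no evident homotopy theory. However, the internal Hom $RM=\CPM(\Kan,M)$, whose cofibrant objects are the cosimplicial resolutions in $M$, is always simplicial and so does have one. We let $\sW$ be the class of left Quillen functors $F$ for which $RF$ is a Quillen equivalence.

\begin{theorem}\label{thm:A}
Let $V$ be any combinatorial monoidal premodel category, for example $V=\Set$. Then $V\CPM$ has a model 2-category structure with weak equivalences $\sW$, with explicit sets of generating cofibrations and acyclic cofibrations, in which every object is fibrant. A morphism between model categories is a weak equivalence if and only if it is a Quillen equivalence. For $V=\Set$, the tensor product of $\CPM$ is a Quillen bifunctor.
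\end{theorem}

\begin{theorem}\label{thm:B}
\begin{enumerate}
\item[(1)] The functor $M\mapsto(RM)_\infty$ induces an equivalence $\CPM[\sW^{-1}]\simeq\PrL$. In particular, every object of $\CPM$ is connected to a combinatorial model category by a zigzag of weak equivalences.
\item[(2)] For every combinatorial monoidal model category $V$, the functor $M\mapsto M_\infty$ induces an equivalence $V\CPM[\sW^{-1}]\simeq\mathrm{LMod}_{V_\infty}(\PrL)$.
\end{enumerate}
\end{theorem}

When Barton's theorem applies, his weak equivalences agree with ours, so part (2) also identifies the homotopy theory of his model 2-category. We show as well that his own classes of cofibrations and fibrations form a model structure without tractability or symmetry (Corollary~\ref{cor:barton}). One property is missing: the tensor product of $\CPM$ does not satisfy Hovey's unit axiom, and $\Kan$ plays the role of the unit instead. We discuss this in Section~\ref{sec:unit}.

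The proof of Theorem~\ref{thm:A} uses Barton's large small object argument and the pseudofactorizations of Szumi\l o \cite{Sz}, in the form given to them in \cite{Ba}. It departs from \cite{Ba} in two ways. First, our generating acyclic cofibrations never make an existing map anodyne, since doing so could create new cosimplicial resolutions. We only ask that a map become anodyne after composition with an anodyne cofibration, and as a result every object is fibrant. Second, we use a cylinder object for $\Set$ whose two ends may overlap. It exists in $\CPM$ itself, so every module has a path object. Quillen's path object argument \cite{Qu} then applies; see \cite{Is} for a general study of such structures. For Theorem~\ref{thm:B}, we compute the effect of each cell attachment on underlying $\infty$-categories.

\section{Relaxed premodel categories and resolutions}

In this section we collect the results of \cite{Ba} that we need and establish the basic properties of $\sW$. As in \cite{Ba}, monoidal (pre)model categories have cofibrant unit, and limits, colimits and lifts are understood in the 2-categorical sense. A model 2-category is a complete and cocomplete 2-category whose underlying $(2,1)$-category has a model structure in the sense of \cite{MG}.

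\subsection{Background}

The two weak factorization systems of a premodel category are called (cofibration, anodyne fibration) and (anodyne cofibration, fibration). The unit of $\CPM$ is $\Set$, with the injections as cofibrations and the bijections as anodyne cofibrations. We write $\Set[0\to1]$ for the object corepresenting a cofibration between cofibrant objects, and similarly for Reedy cofibrant diagrams of other shapes. We write $M\langle S\rangle$ for the result of making a set $S$ of such cofibrations anodyne. Two basic morphisms are
\[
E:\Set[0]\to\Set[0\to1],\qquad \Lambda:\Set[0\to1]\to\Set[0\to1]\langle0\to1\rangle .
\]
The following facts are proved in \cite[Chapters 4, 6 and 8]{Ba}.
\begin{enumerate}
\item[(A1)] $V\CPM$ has limits and colimits, computed in $\CPM$. The underlying category of a limit is the limit, and its (anodyne) cofibrations are componentwise. The underlying category of a colimit is the limit along the right adjoints, and its (anodyne) fibrations are componentwise. Its generating (anodyne) cofibrations are the images of those of the terms.
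\item[(A2)] The internal Hom $X^A=\CPM(A,X)$ is the category of left adjoints $A\to X$. A map $F\to F'$ is a cofibration if the corner map $F'u\amalg_{Fu}Fv\to F'v$ is a cofibration for each generating cofibration $u\to v$, and is anodyne for each generating anodyne cofibration. It is anodyne if all these corner maps are. If $X$ is a $V$-module, so is $X^A$.
\item[(A3)] The morphisms $0\to\Set$ and $E\bp E$ are pushouts of $E$, and $E\bp\Lambda$ is a pushout of $\Lambda$. Suppose $\II$ is a set of morphisms of $V\CPM$ such that $E\bp i$ is an $\II$-cell morphism for each $i\in\II$. Then every morphism factors as an $\II$-cell morphism followed by a morphism with the right lifting property for $\II$.
\end{enumerate}
For $i:A\to B$ and $P:X\to Y$, let $P^i:X^B\to X^A\times_{Y^A}Y^B$ be the induced morphism. Then $P$ lifts against $i\bp j$ if and only if $P^i$ lifts against $j$.

A premodel category is \emph{relaxed} if every cofibration between cofibrant objects has a cosimplicial resolution, and dually. Model categories are relaxed, and so are modules over monoidal model categories \cite[\S2.4]{Ba}. For relaxed $X$, the following hold by \cite[Chapter~3]{Ba}.
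\begin{enumerate}
\item[(H1)] The cofibrant objects form a cofibration category $X^\cof$. A map in $X^\cof$ is a weak equivalence if and only if every left Quillen functor to a model category takes it to one. So anodyne cofibrations are weak equivalences, left Quillen functors preserve weak equivalences, and the gluing lemma holds.
\item[(H2)] A cofibration $f$ in $X^\cof$ is \emph{trivial} (a weak equivalence) if and only if it has a \emph{witness}: an anodyne cofibration $g$ such that $gf$ is anodyne. Trivial cofibrations lift against fibrations between fibrant objects. By the retract argument, a trivial cofibration with fibrant codomain is anodyne (compare \cite[\S2]{He1}).
\item[(H3)] A fibration between cofibrant and fibrant objects is anodyne if and only if it is a weak equivalence.
\item[(H4)] A left Quillen functor $P:X\to Y$ between relaxed premodel categories is a \emph{Quillen equivalence} if it induces an equivalence of homotopy categories of cofibrant objects. By Cisinski's criterion \cite{Ci1}, this holds if and only if (AP1) $P$ reflects weak equivalences, and (AP2) for every $Px\to y$ there are a map $x\to x'$ and weak equivalences $Px'\to y'\leftarrow y$ under $Px$.
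\end{enumerate}

\subsection{Cosimplicial resolutions}

The underlying category of $RM=M^\Kan$ is $M^\Delta$. By (A2), its anodyne cofibrations and its fibrations are the Reedy ones. Its cofibrations are the Reedy cofibrations $A\to B$ whose \emph{horn maps} $A^n\amalg_{A(\Lambda^n_k)}B(\Lambda^n_k)\to B^n$ are anodyne. The formula $(K\cdot A)(L)=A(L\times K)$ makes $RM$ a $\Kan$-module, naturally in $M$, so $RM$ is relaxed. Evaluation at $\Delta^0$ is a left Quillen functor $\varepsilon_M:RM\to M$.

The next result is a version of the theory of frames of Dwyer and Kan \cite{DK}.

\begin{proposition}\label{prop:eps}
If $M$ is relaxed, then $\varepsilon_M$ is a Quillen equivalence.
\end{proposition}

\begin{proof}
Reedy (anodyne) fibrations are levelwise (anodyne) fibrations. We also use two facts about Reedy cofibrant cosimplicial objects of $M$. A Reedy cofibration which is a levelwise weak equivalence has trivial latching maps. If all structure maps of $B$ are weak equivalences, then $B(\Lambda^n_k)\to B^n$ is a trivial cofibration. Both facts hold in model categories \cite[Chapters 15, 16]{Hi}, hence in $M$ by (H1).

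For (AP1), let $f:A\to B$ be a map in $(RM)^\cof$ with $f^0$ a weak equivalence. After factoring $f$ and composing with a fibrant replacement, we may assume that $f$ is a cofibration and that $B$ is fibrant. The structure maps of $A$ and $B$ are weak equivalences, so each $f^n$ is one. The latching maps of $f$ are then trivial cofibrations with fibrant codomains. By (H2) they are anodyne, so $f$ is anodyne.

For (AP2), let $A$ be cofibrant in $RM$ and let $A^0\to y$ be a map in $M^\cof$. We may assume that $y$ is fibrant. Factor the map from $A$ to the constant object $y$ as a Reedy cofibration $A\to B$ followed by a Reedy anodyne fibration. Each $B^n$ is fibrant, and $B^n\to y$ is a weak equivalence by (H3). Thus the horn maps of $A\to B$ are trivial cofibrations with fibrant codomains, and so are anodyne. Hence $A\to B$ is a map in $(RM)^\cof$, and $B^0\to y$ is a weak equivalence under $A^0$.
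\end{proof}

\begin{corollary}\label{cor:W}
The class $\sW$ satisfies two-out-of-six and is closed under retracts. A morphism between relaxed premodel categories lies in $\sW$ if and only if it is a Quillen equivalence. For each $n\ge1$, we have $F\in\sW$ if and only if $R^nF$ is a Quillen equivalence. Finally, $\varepsilon_M\in\sW$ for every $M$.
\end{corollary}

\begin{proof}
The first claim is clear, and the next two follow from the naturality of $\varepsilon$. For the last, $R(\varepsilon_M)$ and $\varepsilon_{RM}$ differ by the automorphism of $R^2M$ given by the symmetry of $\Kan\otimes\Kan$.
\end{proof}

\section{Weak fibrations}

We now define the conditions which, imposed on $R^nP$, will make $P$ a fibration or an acyclic fibration. Call a morphism of $\CPM$ \emph{enriched} if it underlies a morphism of modules over some combinatorial monoidal model category. If $P$ is enriched, so is every $P^i$. Throughout this section $P:X\to Y$ is enriched, and the objects appearing in lifting conditions are cofibrant.

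\subsection{The lifting conditions}

A \emph{pseudofactorization} of a cofibration $a\to b$ consists of cofibrations $a\to a'$ and $a'\amalg_ab\to b'$ such that $a'\to b'$ and $b\to b'$ are anodyne.

\begin{definition}
Consider the following conditions on $P$.
\begin{enumerate}
\item[(E)] Every cofibration $Px\to y$ lifts to a cofibration out of $x$.
\item[($\Psi$)] For every cofibration $f$ of $X$, every pseudofactorization of $Pf$ lifts to one of $f$.
\item[(C)] Every cofibration $f$ with $Pf$ anodyne has a witness $g$ such that $Pg$ is invertible.
\item[(C$'$)] The same as (C), but only for trivial cofibrations $f$.
\end{enumerate}
We call $P$ a \emph{weak fibration} if it satisfies ($\Psi$) and (C$'$), and a \emph{weak anodyne fibration} if it satisfies (E) and (C).
\end{definition}

We call the passage from $f:x_0\to x$ to $gf:x_0\to x'$ in (C) or (C$'$) \emph{correcting $x$}. It does not change the image in $Y$, and anodyne cofibrations into $x$ remain anodyne. We may therefore correct $x$ for finitely many maps in succession.

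Conditions (E) and ($\Psi$) are the right lifting properties for $E$ and for the morphism $\Psi$ of \cite[\S9.1]{Ba}, which adjoins a pseudofactorization to a cofibration. For the other two, let
\[
\Theta:\Set[0\to1]\to T=\Set[0\to1\to2]\langle0\to2,\ 1\to2\rangle
\]
be the morphism which adjoins a witness, and let $\Theta':T\to T\amalg_{\Set[0\to1]}T$ be a coprojection. Thus $P$ lifts against $\Theta$ if and only if, for every cofibration $f$, every witness for $Pf$ lifts to a witness for $f$. By (H2), $P$ lifts against $\Theta'$ if and only if this holds for every trivial cofibration $f$.

\begin{lemma}\label{lem:rep}
$P$ is a weak anodyne fibration if and only if it lifts against $E$ and $\Theta$. It is a weak fibration if and only if it lifts against $\Psi$ and $\Theta'$.
\end{lemma}

\begin{proof}
If $Pf$ is anodyne, then the identity is a witness for it. So lifting against $\Theta$ gives (C), and lifting against $\Theta'$ gives (C$'$).

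Conversely, let $f:x_0\to x$ be a cofibration and $h:Px\to y$ a witness for $Pf$. Given (E) and (C), lift $h$ to a cofibration $g:x\to x'$, and correct $x'$ for $g$ and $gf$. Now assume ($\Psi$) and (C$'$), with $f$ trivial. The maps $h$ and $\id_y$ form a pseudofactorization of $\id_{Px}$. Lifting it, we obtain an anodyne lift $g:x\to x'$ of $h$. Then correct $x'$ for the trivial cofibration $gf$.
\end{proof}

The following is the analogue of \cite[Proposition~1.11]{Sz} and \cite[\S9.3]{Ba}, and its last step is taken from there.

\begin{proposition}\label{prop:afib}
$P$ is a weak anodyne fibration if and only if it is a weak fibration and a Quillen equivalence.
\end{proposition}

\begin{proof}
Assume (E) and (C). Then (C$'$) holds. To lift a pseudofactorization, lift $a'$ and then $b'$ using (E), and correct $b'$. It suffices to check (AP1) on cofibrations $f$. If $Pf$ is trivial, it has a witness, which lifts by Lemma~\ref{lem:rep}, so $f$ is trivial. For (AP2), factor $Px\to y$ as a cofibration followed by a weak equivalence, and lift the cofibration.

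Conversely, (AP1) and (C$'$) imply (C). To prove (E), let $Px\to y$ be a cofibration and choose $x\to x'$ and $Px'\to y'\leftarrow y$ as in (AP2). By factoring, we may assume that $x\to x'$ and $y\amalg_{Px}Px'\to y'$ are cofibrations. We may also assume that $y'$ is fibrant. By (H2), we then have a pseudofactorization of $Px\to Px'$. Any lift of it contains a lift of $Px\to y$.
\end{proof}

\subsection{Multiplicative structure}

\begin{proposition}\label{prop:exp}
Let $i:A\to B$ be $E$ or $\Theta$. If $P$ is a weak fibration or a weak anodyne fibration, then so is $P^i$.
\end{proposition}

\begin{proof}
We treat both cases at once. An object of $X^B$ is an object $F$ of $X^A$ together with a map $a\to b$, where $a$ is the last vertex of $F$. When $i=\Theta$, let $a^k$ run over the two vertices of $F$. When $i=E$, all statements about the $a^k$ are to be omitted. By (A2), a map $(F,b)\to(F',b')$ is a cofibration if and only if $F\to F'$ and the corner map $c:a'\amalg_ab\to b'$ are cofibrations and the maps
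\[
c^k:a'^k\amalg_{a^k}b\to b'
\]
are anodyne. It is anodyne if, in addition, $F\to F'$ and $c$ are anodyne.

\emph{Conditions (C) and (C$'$).} Let $t:(F,b)\to(F',b')$ be a cofibration whose image under $P^i$ is anodyne. Then $F\to F'$ and $Pc$ are anodyne. If $t$ is trivial, then $b\to b'$ is a weak equivalence, so $c$ is trivial. Correct $b'$ for $c$ by a map $b'\to b''$. Then $(F',b')\to(F',b'')$ is a witness for $t$ which $P^i$ inverts.

\emph{Condition (E), assuming (E) and (C) for $P$.} We are given $(F,b)$, a cofibration $F\to F'$, and the image in $Y$ of the desired map $c$. Lift it to a cofibration $c$. The maps $c^k$ are then cofibrations with anodyne images, and we correct $b'$ for them.

\emph{Condition ($\Psi$), assuming ($\Psi$) and (C$'$) for $P$.} We are given a cofibration $(F_{00},b_{00})\to(F_{01},b_{01})$, a pseudofactorization $(F_{uv})$ of $F_{00}\to F_{01}$, and a compatible pseudofactorization $(PF_{uv},y_{uv})$ in $Y^B$. Put
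\[
x_0=a_{10}\amalg_{a_{00}}b_{00},\qquad x_1=a_{11}\amalg_{a_{01}}b_{01}.
\]
The map $x_0\to x_1$ is a cofibration, and $y_{10}$, $y_{11}$ form a pseudofactorization of its image. Lift them to a pseudofactorization $b_{10}$, $b_{11}$. The whole diagram is now Reedy cofibrant. It is a pseudofactorization in $X^B$ as soon as the following cofibrations are anodyne, where the subscript $L$ denotes the pushout of the vertices $10$ and $01$ under $00$:
\[
\alpha^k:a^k_{10}\amalg_{a^k_{00}}b_{00}\to b_{10},\qquad
\beta^k:a^k_{11}\amalg_{a^k_L}b_L\to b_{11},\qquad
\gamma:a_{11}\amalg_{a_{10}}b_{10}\to b_{11}.
\]
Their images in $Y$ are anodyne, and we claim that they are trivial. For $\gamma$, this holds because $a_{10}\to a_{11}$ and $b_{10}\to b_{11}$ are anodyne. The maps $a^k_{00}\to b_{00}$ and $a^k_{01}\to b_{01}$ are anodyne. Since the maps $01\to11$ and $10\to11$ are levelwise weak equivalences, all four maps $a^k_{uv}\to b_{uv}$ are weak equivalences. The gluing lemma now shows that $\alpha^k$ and $\beta^k$ are trivial.

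Correct $b_{10}$ for the $\alpha^k$, and replace $b_{11}$ by its pushout along the correction. We still have a pseudofactorization of $x_0\to x_1$ with the same image in $Y$, so the preceding paragraph still applies. Finally, correct $b_{11}$ for the $\beta^k$ and $\gamma$.
\end{proof}

\subsection{The path category}

In this subsection $X$ is a module over a combinatorial monoidal model category.

\begin{lemma}\label{lem:pf}
Every cofibration $a\to b$ of $X^\cof$ has a pseudofactorization with $a'$ and $b'$ fibrant. The morphism $X\to0$ is a weak fibration.
\end{lemma}

\begin{proof}
Choose an anodyne cofibration $b\to a'$ with $a'$ fibrant. Factor $a'\amalg_ab\to a'$ as a cofibration to $b'$ followed by an anodyne fibration. By (H3) and (H2), the maps $a'\to b'$ and $b\to b'$ are anodyne. This proves ($\Psi$) for $X\to 0$. For (C$'$), take $g$ to be a fibrant replacement.
\end{proof}

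\begin{definition}
Let $D$ be the category of presheaves on the poset $\{0\to m\leftarrow1\}$. Its generating cofibrations are $\emptyset\to\yo i$ and $\yo i\to\yo m$ for $i=0,1$, and its generating anodyne cofibrations are the two maps $\yo i\to\yo m$.
\end{definition}

Unlike in \cite[\S9.5]{Ba}, the map $\yo0\amalg\yo1\to\yo m$ is not made a cofibration. For this reason the colimit functor $D\to\Set$ is left Quillen, and the fold map of $\Set$ factors through $D$. Every $M$ in $V\CPM$ thus has a factorization of its diagonal
\[
M\xrightarrow{\ s\ }M^D\xrightarrow{(p_0,p_1)}M\times M
\]
in $V\CPM$. The objects of $M^D$ are cospans $A_0\to A_m\leftarrow A_1$. A map $A\to B$ is a cofibration if its ends $A_i\to B_i$ are cofibrations and its corner maps $B_i\amalg_{A_i}A_m\to B_m$ are anodyne. A cofibration is anodyne if and only if its ends are.

\begin{proposition}\label{prop:path}
The morphism $X^D\to X\times X$ is a weak fibration, and $s:X\to X^D$ is a Quillen equivalence.
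\end{proposition}

\begin{proof}
Condition (C$'$) holds with $g$ an identity. For ($\Psi$), let $A\to B$ be a cofibration of $(X^D)^\cof$, and let $A_i'$, $B_i'$ be pseudofactorizations of its ends. Put
\[
\bar A_i=A_i'\amalg_{A_i}A_m,\quad \bar B_i=B_i'\amalg_{B_i}B_m,\quad
\bar A=\bar A_0\amalg_{A_m}\bar A_1,\quad \bar B=\bar B_0\amalg_{B_m}\bar B_1.
\]
The map $\bar A_i\amalg_{A_m}B_m\to\bar B_i$ is a pushout of $A_i'\amalg_{A_i}B_i\to B_i'$, so it is a cofibration. It follows that $\bar A_i\to\bar B_i$, $\bar A\to\bar B$ and $\bar A\amalg_{\bar A_i}\bar B_i\to\bar B$ are cofibrations. The map $\bar A_i\to\bar B_i$ is trivial, because $A_i'\to\bar A_i$, $B_i'\to\bar B_i$ and $A_i'\to B_i'$ are anodyne. The map $\bar B_i\to\bar B$ is anodyne, being a pushout of $B_{1-i}\to B'_{1-i}$.

Choose a pseudofactorization $A_m'$, $B_m'$ of $\bar A\to\bar B$ with both objects fibrant. The corner maps of $A\to A'$ and of $A'\amalg_AB\to B'$ are the cofibrations
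\[
\bar A_i\to A_m',\qquad A_m'\amalg_{\bar A_i}\bar B_i\to B_m'.
\]
They are trivial by two-out-of-three, hence anodyne by (H2). So $A\to A'$ and $A'\amalg_AB\to B'$ are cofibrations of $X^D$. The cofibrations $A'\to B'$ and $B\to B'$ have anodyne ends, so they are anodyne. This proves ($\Psi$).

Next, let $A\to B$ be a cofibration with trivial ends. Choose fibrant replacements $B_i\to B_i'$, and let $B_m'=\bar B$ be formed as above. Then $B\to B'$ is anodyne, and $A\to B'$ is anodyne because its ends are. So $A\to B$ is trivial. By factorization, any map of $(X^D)^\cof$ whose ends are weak equivalences is a weak equivalence. This applies to the natural map $A\to s(A_m)$. Hence evaluation at $m$ is inverse to $s$ on homotopy categories.
\end{proof}

\section{The model 2-category $V\CPM$}

Let $V$ be a combinatorial monoidal premodel category and put $\cK=\{\Kan^{\otimes n}\mid n\ge1\}$. When $V$ is a model category we also allow the choice $\cK=\{\Set\}$, which will be used in the next section. In either case, for $P$ in $V\CPM$ and $K\in\cK$, the morphism $P^K$ is enriched. By Corollary~\ref{cor:W}, it is a Quillen equivalence if and only if $P\in\sW$. Define
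\begin{align*}
\II&=\{\,V\otimes K\otimes(E\bp i)\mid K\in\cK,\ i\in\{E,\Theta\}\,\},\\
\JJ&=\{\,V\otimes K\otimes(E\bp j)\mid K\in\cK,\ j\in\{\Psi,\Theta'\}\,\}.
\end{align*}

\begin{lemma}\label{lem:IJ}
A morphism $P$ lifts against $\JJ$ if and only if every $P^K$ is a weak fibration. It lifts against $\II$ if and only if every $P^K$ is a weak anodyne fibration. Each of $\II$ and $\JJ$ generates a weak factorization system.
\end{lemma}

\begin{proof}
By adjunction, $P$ lifts against $\JJ$ if and only if every $P^K$ lifts against $E\bp\Psi$ and $E\bp\Theta'$. By (A3), any morphism $j=(0\to\Set)\bp j$ is a pushout of $E\bp j$. So this condition makes $P^K$ a weak fibration, by Lemma~\ref{lem:rep}. Conversely, if $P^K$ is a weak fibration, then so is $(P^K)^E$ by Proposition~\ref{prop:exp}, which gives the required lifts. The same argument applies to $\II$.

Since $E\bp(E\bp j)=(E\bp E)\bp j$ is a pushout of $E\bp j$, both sets satisfy the hypothesis of (A3).
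\end{proof}

\begin{theorem}\label{thm:model}
The sets $\II$ and $\JJ$ generate a model 2-category structure on $V\CPM$ with weak equivalences $\sW$. Every object is fibrant.
\end{theorem}

\begin{proof}
Define the fibrations by lifting against $\JJ$, and the cofibrations to be the left class generated by $\II$. By Lemma~\ref{lem:IJ} and Proposition~\ref{prop:afib}, the morphisms lifting against $\II$ are exactly the fibrations in $\sW$. Every object is fibrant by Lemma~\ref{lem:pf}. Since $(N^D)^K\simeq(N^K)^D$, Proposition~\ref{prop:path} shows that $N^D\to N\times N$ is a fibration and that $s:N\to N^D$ lies in $\sW$. Hence $p_0$ and $p_1$ lie in $\sW$.

Let $j:M\to N$ lift against all fibrations. Then $j$ is a cofibration. Since $M$ is fibrant, $j$ has a retraction $r$. The morphisms $sj:M\to N^D$ and $(\id,jr):N\to N\times N$ form a lifting problem, with a solution $H:N\to N^D$. From $p_0H\cong\id$ we get $H\in\sW$, and so $jr\cong p_1H\in\sW$. As $rj\cong\id$, two-out-of-six gives $j\in\sW$.

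Conversely, factor a cofibration in $\sW$ as a $\JJ$-cell morphism followed by a fibration. The fibration lies in $\sW$, so it lifts against $\II$. By the retract argument, the given cofibration is a retract of the $\JJ$-cell morphism. The remaining axioms are in Corollary~\ref{cor:W}.
\end{proof}

\begin{proposition}\label{prop:mon}
For $V=\Set$, the tensor product of $\CPM$ is a Quillen bifunctor. The object $\Kan$ is cofibrant, and $A\to\Kan\otimes A$ is a weak equivalence for every cofibrant $A$.
\end{proposition}

\begin{proof}
Let $u=K\otimes(E\bp i)$ belong to $\II$. For $K'\in\cK$ we have $(P^u)^{K'}\simeq((P^{K\otimes K'})^i)^E$, and $K\otimes K'\in\cK$. By Proposition~\ref{prop:exp}, if $P$ is a fibration or an acyclic fibration, then so is $P^u$. Thus $\II\bp\II$ consists of cofibrations and $\II\bp\JJ$ of acyclic cofibrations. The first claim follows by symmetry and the usual passage from generators.

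By (A3), $0\to\Kan$ is a pushout of $\Kan\otimes(E\bp E)$. So $\Kan\otimes-$ and $R$ form a Quillen adjunction. Since $\varepsilon_M\in\sW$, the map of homotopy classes $[\Kan\otimes A,M]=[A,RM]\to[A,M]$ is bijective for all $M$.
\end{proof}

Together with Corollary~\ref{cor:W}, these two results prove Theorem~\ref{thm:A}.

\section{The homotopy theory of $V\CPM$}

In this section $V$ is a combinatorial monoidal model category, and we use the model structure given by $\cK=\{\Set\}$. Its weak equivalences are the Quillen equivalences. Localizations are formed in a sufficiently large universe.

\subsection{Underlying $\infty$-categories}

For relaxed $M$, let $M_\infty$ be the localization of $M^\cof$ at its weak equivalences. It is cocomplete, and $M^\cof\to M_\infty$ preserves coproducts and pushouts along cofibrations \cite[\S\S7.5, 7.7]{Ci2}. Hence left Quillen functors induce colimit-preserving functors. The induced functor is an equivalence exactly for the Quillen equivalences \cite[\S3.3]{Ba}. For $A$ cofibrant and $Y$ cofibrant and fibrant, $\pi_0\Map(A,Y)$ is the set $[A,Y]$ of homotopy classes, computed with any anodyne cylinder on $A$. In particular:
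\begin{enumerate}
\item[($*$)] Every morphism of $M_\infty$ out of a cofibrant object $A$ is equivalent, under $A$, to a cofibration with fibrant codomain.
\end{enumerate}

The $\infty$-category $\cV=V_\infty$ is presentably monoidal. Localization preserves finite products \cite[\S4.1.7]{HA}, so $M\mapsto M_\infty$ is a functor from $V\CPM$ to cocomplete left $\cV$-modules. We write $\Mod=\mathrm{LMod}_\cV(\PrL)$. Colimits in $\Mod$ are computed in $\PrL$ \cite[Corollary~4.2.3.5]{HA}, and therefore as limits along right adjoints \cite[\S5.5.3]{HTT}.

We will use Cisinski's approximation theorem \cite[\S7.6]{Ci2} in the following form.

\begin{lemma}\label{lem:approx}
Let $f:\mathcal C\to\mathcal D$ be a conservative functor of finitely cocomplete $\infty$-categories which preserves finite colimits. Suppose that every morphism $fx\to y$ is equivalent, under $fx$, to the image of a morphism out of $x$. Then $f$ is an equivalence.
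\end{lemma}

\begin{proof}
Taking $x$ initial shows that $f$ is essentially surjective. Given $g:fx\to fx'$, represent $(g,\id):f(x\amalg x')\to fx'$ by a morphism $x\amalg x'\to z$. Then $x'\to z$ is an equivalence, so $g$ is in the image of $\pi_0\Map(x,x')$. The hypotheses pass to undercategories. Applying the same argument under $S^{n-1}\otimes x$ for each $n$ shows that $\Map(x,x')\to\Map(fx,fx')$ is an equivalence.
\end{proof}

\subsection{Attaching cells}

Write $\hom(A,Y)\in V$ for the value at $Y$ of the right adjoint of $-\otimes A:V\to M$. We begin with cells of type $\Lambda$.

\begin{lemma}\label{lem:loc}
Suppose $M_\infty$ is presentable, and let $S$ be a set of cofibrations of $M^\cof$. Then $M\langle S\rangle_\infty$ is presentable, and $M_\infty\to M\langle S\rangle_\infty$ is the universal morphism of $\Mod$ inverting $S$.
\end{lemma}

\begin{proof}
The module $M'=M\langle S\rangle$ has the same cofibrations as $M$. Its additional generating anodyne cofibrations are $I_V\bp S$, where $I_V$ generates the cofibrations of $V$ \cite[\S8.1]{Ba}. So $M'_\infty$ is the localization of $M_\infty$ at the weak equivalences of $M'$. Let $S'$ be the set of maps $Z\otimes f$, where $f\in S$ and $Z$ runs over a set of cofibrant objects generating $\cV$ under colimits. The functor $M_\infty\to M'_\infty$ preserves colimits and inverts $S'$, so it inverts all $S'$-local equivalences.

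Conversely, let $Y$ be cofibrant, fibrant in $M$, and $S'$-local. For $a\to b$ in $S$ and every cofibrant $Z$, the map $[Z\otimes b,Y]\to[Z\otimes a,Y]$ is bijective. By adjunction, the fibration $\hom(b,Y)\to\hom(a,Y)$ is a weak equivalence of $V$. Hence it lifts against $I_V$, and $Y$ is fibrant in $M'$. The sets $[A,Y]$ are the same in $M$ and $M'$, because one cylinder serves for both. Therefore every weak equivalence of $M'$ is an $S'$-local equivalence.

So $M'_\infty$ is the Bousfield localization of $M_\infty$ at $S'$. The functors $\cV^{\times n}\times M_\infty\to\cV^{\times n}\times M'_\infty$ are localizations too, so a module functor which inverts $S$ factors uniquely through $M'_\infty$ as a module functor.
\end{proof}

Now let $a$ be a cofibrant object of $M$, and let $M[a]$ be the pushout of $V\otimes E$ along $-\otimes a:V\to M$. By (A1), an object of $M[a]$ is a triple $(Z,X,Z\otimes a\to X)$ with $Z\in V$ and $X\in M$. A map $(Z,X)\to(Z',X')$ is an (anodyne) fibration if
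\[
X\to X'\qquad\text{and}\qquad Z\to Z'\times_{\hom(a,X')}\hom(a,X)
\]
are. The (anodyne) cofibrations are then the componentwise ones. Indeed, lifts and factorizations for these classes can be constructed first in the $X$ component and then in the $Z$ component. Fibrant objects have fibrant components. The functor $\iota:M\to M[a]$, $X\mapsto(\emptyset,X)$, is fully faithful, and its right adjoint $(Z,X)\mapsto X$ is \emph{left} Quillen.

\begin{lemma}\label{lem:cell}
Suppose $M_\infty$ is presentable. Then $M[a]_\infty$ is presentable, and $(-)_\infty$ takes the pushout defining $M[a]$ to a pushout in $\Mod$. The module $(V\otimes\Set[0\to1])_\infty$ is free on the arrow $\yo0\to\yo1$. Thus an extension of $G:M_\infty\to\mathcal Y$ to $M[a]_\infty$ is the same as a morphism out of $Ga$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the $\infty$-category of triples $(z,x,z\otimes a\to x)$ with $z\in\cV$ and $x\in M_\infty$. It is presentable. The two projections give a $\cV$-linear, colimit-preserving functor $M[a]_\infty\to\mathcal E$, natural in $(M,a)$. We check the remaining hypotheses of Lemma~\ref{lem:approx}.

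A componentwise trivial cofibration with fibrant codomain is anodyne by (H2). With ($*$), this shows that the functor is conservative. A morphism of $\mathcal E$ out of a cofibrant $(Z,X)$ consists of morphisms $Z\to z$ and $X\amalg_{Z\otimes a}(z\otimes a)\to x$. Represent the first by a cofibration $Z\to Z'$. The strict pushout $X\amalg_{Z\otimes a}(Z'\otimes a)$ then represents the source of the second, which we represent by a cofibration to some $X'$. The map $(Z,X)\to(Z',X')$ represents the given morphism. Hence $M[a]_\infty\simeq\mathcal E$.

The case $(M,a)=(V,1)$ identifies $(V\otimes\Set[0\to1])_\infty$ with $\Fun([1],\cV)$, the free module on the arrow $(\emptyset\to1)\to(1\to1)$. Passing to right adjoints in our square gives the square which exhibits $\mathcal E$ as $M_\infty\times_\cV\Fun([1],\cV)$, by the formula $(z,x)\mapsto(x,\,z\to\hom(a,x))$. This is a pullback.
\end{proof}

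\begin{lemma}\label{lem:trans}
Let $(M_\alpha)_{\alpha\le\gamma}$ be a transfinite composition of pushouts of $V\otimes E$, with $(M_0)_\infty$ presentable. Then each $(M_\alpha)_\infty$ is presentable, and $(M_\beta)_\infty\simeq\colim_{\alpha<\beta}(M_\alpha)_\infty$ in $\Mod$ for each limit ordinal $\beta\le\gamma$.
\end{lemma}

\begin{proof}
We prove simultaneously, by induction, that each $\iota_{\alpha\beta}:M_\alpha\to M_\beta$ is fully faithful with a left Quillen right adjoint $\rho_{\alpha\beta}$. The successor step was treated above.

Let $\beta$ be a limit ordinal. The category $M_\beta$ is the limit of the $M_\alpha$ along colimit-preserving functors, so each $\rho_{\alpha\beta}$ preserves colimits. We have $\iota_{\alpha\beta}x=(\iota_{\alpha\alpha'}x)_{\alpha'\ge\alpha}$, so $\iota_{\alpha\beta}$ is fully faithful. The composite $\rho_{\alpha'\beta}\iota_{\alpha\beta}$ is $\iota_{\alpha\alpha'}$ or $\rho_{\alpha'\alpha}$, hence left Quillen. By the description of generators in (A1), $\rho_{\alpha'\beta}$ is left Quillen.

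Both adjoints preserve cofibrant objects and weak equivalences, so the adjunctions descend to the localizations. We must show that
\[
\rho:(M_\beta)_\infty\to\lim_{\alpha<\beta}(M_\alpha)_\infty
\]
is an equivalence. It has a left adjoint $L(x)=\colim_\alpha\iota_{\alpha\beta}x_\alpha$ \cite{HY}. The unit is an equivalence, since
\[
\rho_{\alpha\beta}L(x)\simeq\colim_{\alpha'\ge\alpha}\rho_{\alpha\beta}\iota_{\alpha'\beta}x_{\alpha'}\simeq\colim_{\alpha'\ge\alpha}\rho_{\alpha\alpha'}x_{\alpha'}\simeq x_\alpha .
\]
It remains to see that $\rho$ is conservative. Any morphism is equivalent to a fibration $p$ between cofibrant and fibrant objects. Each $\rho_{\alpha\beta}p$ is again such a fibration, as $\rho_{\alpha\beta}$ is both left and right Quillen. If all of them are weak equivalences, they are anodyne by (H3). Then $p$ is anodyne by (A1), and hence a weak equivalence.
\end{proof}

The morphism $\Theta$ is a pushout of $E$ followed by two pushouts of $\Lambda$. So by (A3), every $\II$-cell morphism is built from cells $V\otimes E$ and $V\otimes\Lambda$. Cells of the second kind change neither the underlying module nor its cofibrations, so they may all be attached last. Thus every $\II$-cell morphism has the form
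\begin{equation}\label{eq:form}
M=M_0\to M_\gamma\to M_\gamma\langle S\rangle
\end{equation}
with $(M_\alpha)$ as in Lemma~\ref{lem:trans}.

\begin{proposition}\label{prop:exact}
The functor $M\mapsto M_\infty$ takes values in $\Mod$. It preserves the initial object, pushouts along cofibrations, and products.
\end{proposition}

\begin{proof}
Clearly $0_\infty$ is the initial module. Every object is weakly equivalent to one obtained from $0$ as in \eqref{eq:form}, so the three lemmas give presentability.

The pushout of \eqref{eq:form} along $M\to N$ has the form $N\to N_\gamma\to N_\gamma\langle S'\rangle$, with $N_\alpha=N\amalg_MM_\alpha$ and $S'$ the image of $S$. We claim that $(N_\alpha)_\infty$ is the pushout of $N_\infty\leftarrow M_\infty\to(M_\alpha)_\infty$. This follows from Lemma~\ref{lem:cell} and pasting at successor steps, and from Lemma~\ref{lem:trans} at limit steps. Lemma~\ref{lem:loc} handles $S$. Every cofibration is a retract of an $\II$-cell morphism under its domain, and retracts of pushout squares are pushout squares.

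All classes of maps in $\prod M_s$ are componentwise. So by ($*$) and (H2), Lemma~\ref{lem:approx} applies to $(\prod M_s)_\infty\to\prod(M_s)_\infty$.
\end{proof}

\subsection{The comparison with presentable modules}

\begin{proposition}\label{prop:full}
Let $M$ be an $\II$-cell complex, $N$ any object, and $G:M_\infty\to N_\infty$ a morphism of $\Mod$. Then there are a weak equivalence $w:N\to N'$ and a morphism $F:M\to N'$ with $F_\infty\simeq w_\infty G$.
\end{proposition}

\begin{proof}
Write $M=M_\gamma\langle S\rangle$ with $M_0=0$. Let $\mathcal F_\alpha$ be the space of morphisms $F_\alpha:M_\alpha\to N$ equipped with an equivalence between $(F_\alpha)_\infty$ and the restriction of $G$. Then $\mathcal F_0$ is contractible, and $\mathcal F_\beta=\lim_{\alpha<\beta}\mathcal F_\alpha$ at limit ordinals by Lemma~\ref{lem:trans}.

Suppose $M_{\alpha+1}=M_\alpha[a]$. An extension of $F_\alpha$ is a cofibration out of $F_\alpha a$. By Lemma~\ref{lem:cell}, an extension of $(F_\alpha)_\infty$ is a morphism of $N_\infty$ out of $F_\alpha a$. So ($*$) shows that $\mathcal F_{\alpha+1}\to\mathcal F_\alpha$ is surjective on $\pi_0$. Therefore $\mathcal F_\gamma$ is nonempty; choose a point $F_\gamma$.

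The maps in $F_\gamma S$ are trivial cofibrations, because $G$ is defined on $M_\infty$. By Lemma~\ref{lem:loc}, $w:N\to N\langle F_\gamma S\rangle$ is a weak equivalence. The composite $wF_\gamma$ extends to a morphism $F$ on $M$, and $F_\infty\simeq w_\infty G$ by the same lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We first prove (2). Put $\mathcal C=V\CPM[\sW^{-1}]$, and let $\Phi:\mathcal C\to\Mod$ be the induced functor. By \cite[\S7.5]{Ci2}, the localization of an $\infty$-category with cofibrations and weak equivalences is finitely cocomplete, and a functor preserving the initial object and pushouts along cofibrations induces one preserving finite colimits. So $\Phi$ preserves finite colimits by Proposition~\ref{prop:exact}. It is conservative, since every morphism of $\mathcal C$ is equivalent to one from $V\CPM$. By Proposition~\ref{prop:full}, it is surjective on $\pi_0$ of mapping spaces.

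It follows that the essential image of $\Phi$ is closed under pushouts. It is also closed under products, which in $\Mod$ agree with coproducts. So it is closed under all small colimits. By Lemma~\ref{lem:cell}, it contains the free modules on the presheaf $\infty$-categories $\mathcal P([0])$ and $\mathcal P([1])$. These generate $\Mod$ under colimits. Indeed, every module is a colimit of free modules \cite[\S4.7.3]{HA}. Every presentable $\infty$-category is obtained from some $\mathcal P(\mathcal A)$ by pushing out a coproduct of copies of $\mathcal P([1])\to\mathcal P([0])$ \cite[\S\S5.5.1, 5.5.4]{HTT}. And $\mathcal P$ preserves colimits, under which $[0]$ and $[1]$ generate all small $\infty$-categories. Thus $\Phi$ is essentially surjective, and Lemma~\ref{lem:approx} shows that it is an equivalence.

For (1), consider $R:\CPM\to\Kan\CPM$ and the forgetful functor $U$. Both preserve weak equivalences. The transformation $\varepsilon:UR\to\id$ is a natural weak equivalence by Corollary~\ref{cor:W}. For a $\Kan$-module $X$, the functor $X\to RUX$ sending $A$ to $-\otimes A$ is a natural module functor. It is a section of $\varepsilon_X$, hence a weak equivalence. So $R$ induces an equivalence of localizations, and we apply (2) with $V=\Kan$. The last assertion of (1) follows because every presentable $\infty$-category underlies a combinatorial model category \cite[Proposition~A.3.7.6]{HTT}.
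\end{proof}

The same tools apply to the classes of maps defined in \cite[\S9.2]{Ba}.

\begin{corollary}\label{cor:barton}
Barton's cofibrations and fibrations, together with the Quillen equivalences, form a model 2-category structure on $V\CPM$ for every combinatorial monoidal model category $V$.
\end{corollary}

\begin{proof}
Tractability and symmetry enter the proof in \cite[Chapter~9]{Ba} only through two statements.

The first (\S9.4 there) is that $\Sigma_L$-cell morphisms are Quillen equivalences. Each such cell makes a trivial cofibration anodyne. By Lemma~\ref{lem:loc} and induction, every stage of a cell morphism out of $M$ has the form $M\langle S\rangle$ with $S$ a set of trivial cofibrations of $M$, and is equivalent to $M$.

The second (\S9.5) is that the diagonal of a fibrant object $N$ factors as a Quillen equivalence followed by a fibration. Barton's fibrations are the morphisms which satisfy ($\Psi$) and reflect anodyne cofibrations among trivial cofibrations. By Proposition~\ref{prop:path} and the description of anodyne cofibrations preceding it, $N\to N^D\to N\times N$ is such a factorization.
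\end{proof}

\section{The unit object}\label{sec:unit}

The only cosimplicial resolution in $\Set$ is the empty one, so $\Set\to0$ lies in $\sW$. This is why Hovey's unit axiom fails in $\CPM$, and why Proposition~\ref{prop:mon} has $\Kan$ in place of the unit. One might prefer, as suggested in \cite[\S2.4]{Ba}, that $\Set\to\Kan$ be a weak equivalence. We record two obstructions to this.

\begin{example}
The weak factorization systems which Barton defines on $\CPM$ \cite[\S9.1]{Ba} are not those of a model structure. The fold map $\Set\times\Set\to\Set$ lifts against his generating cofibrations $E$ and $\Lambda$. Its section $\Set\to\Set\times\Set$ is a cofibration, so it would be an acyclic one. But it does not lift against the fibration $\Kan^D\to\Kan\times\Kan$. To see this, send the first generator to the empty cospan and the second to $(\emptyset,\Delta^0)$.
\end{example}

\begin{proposition}
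There is no right proper model 2-category structure on $\CPM$ whose weak equivalences are the morphisms $F$ for which $\Kan\otimes F$ is a Quillen equivalence. In particular, there is none in which every object is fibrant.
\end{proposition}

\begin{proof}
Suppose there is one. By Proposition~\ref{prop:mon}, both inclusions $\Kan\to\Kan\otimes\Kan$ are Quillen equivalences. So $\Set\to\Kan$ is a weak equivalence, and $(\Kan\otimes\Kan)_\infty$ is the $\infty$-category of spaces. Factor $S^1\times-:\Kan\to\Kan$ as a weak equivalence followed by a fibration $P:M\to\Kan$, and put $M'=M\times_\Kan\Set$.

For every cofibrant $m$, the space $Pm$ has the homotopy type of some $S^1\times X$. If it is discrete, it is therefore empty. So $M'\to\Kan$ sends every cofibrant object to $\emptyset$. The same is true of $\Kan\otimes M'\to\Kan\otimes\Kan$, because the cofibrant objects of $\Kan\otimes M'$ are Reedy cofibrant simplicial objects of $M'$. But the essential image of $(\Kan\otimes P)_\infty$ contains $S^1$. Hence $M'\to M$ is not a weak equivalence, which contradicts right properness.
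\end{proof}

We do not know whether these weak equivalences belong to a model structure on $\CPM$ which is not right proper.

\end{document}
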